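# Full Motives with a Maximal Hodge Gap and Unbounded Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study motives over ${\bf Q}$ with rational coefficients whose Hodge vector is $(h,0,\dots,0,h)$. Such motives do not vary in families, so geometric monodromy cannot show that their motivic Galois group is large. We prove that in every fixed weight $k\ge 2$ there are infinitely many $h$, with bounded differences, for which this group contains the whole symplectic or special orthogonal group. The motives come from an explicit sequence of noncongruence modular curves. For infinitely many of them the same statement holds for the $2$-adic Galois representation.

## 1 Introduction

A pure motive $M$ of weight $k$ has a *Hodge vector* $(h^{k,0},\dots,h^{0,k})$. Its motivic Galois group preserves a polarization up to scalars, and $M$ is called *full* if this group is as large as the polarization permits. Every symmetric vector is the Hodge vector of some geometric Hodge structure (Schreieder [Schr], Arapura [Ar]). Which vectors belong to full motives over ${\bf Q}$ is an open problem, discussed by Roberts and Rodriguez Villegas [RV].

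Many vectors without zeros are realized by hypergeometric families [RV]. A zero between two nonzero entries is called a *Hodge gap*. By Griffiths transversality, a gap prevents a full motive from moving in a family. The extreme case is

$$(h,\underbrace{0,\dots,0}_{k-1},h). \tag{1}$$

Abstract Hodge structures of this type were studied by Totaro [To]. For $h=1$ and odd $k$ the known full examples come from newforms with rational coefficients, which Roberts conjectures to exist without complex multiplication only in bounded weight [Ro].

The closest earlier result is due to Scholl [Sc4]. He fixed certain noncongruence subgroups of small index, let the weight vary, and proved that the resulting Galois representations have open image in the symplectic similitudes. There the rank is determined by the weight. This leaves two questions. Do infinitely many vectors (1) occur in a fixed weight? Do they occur in all even weights, where the polarization is symmetric? We answer both in the affirmative.

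Fix $k\ge2$, and let $\mu$ be the odd one of the numbers $k-1$, $k$.

**Theorem A.** *For every sufficiently large integer $b$ prime to $15$ there is a full motive over ${\bf Q}$ with rational coefficients, of weight $k$ and Hodge vector (1), such that*
$$\mu(b+1)\le 2h\le \mu(b+3)+2k .$$
*In particular, for all large $x$ the interval $[x,x+4k]$ contains such a number $h$.*

The motive is a direct summand of a motive $M_{k,b}$ defined in 3.2.

**Theorem B.** *Assume moreover that $b+5$ is prime. Then the semisimplified $2$-adic realization of $M_{k,b}$ has a summand $W$ of dimension at least $\mu(b+1)$ on which the Zariski closure of the Galois group contains ${\rm Sp}(W)$ if $k$ is odd, and ${\rm SO}(W)$ if $k$ is even.*

This does not solve the general classification problem. We also do not determine the exact value of $h$, or the Mumford–Tate group.

The paper is arranged as follows.

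Section 2 fixes notation and recalls the facts on motives and nearby cycles that we need.

In Section 3 we define $M_{k,b}$ by Scholl's construction [Sc1, Sc2] and compute its reduction modulo $2$. Apart from trivial factors, it consists of $\mu$ copies of one irreducible representation of a large alternating or symmetric group. Using this representation to force a large $2$-adic image is an idea of Zarhin [Za].

Section 4 treats bad reduction. That inseparable reduction of a covering produces a long Jordan block was discovered by Scholl [Sc3], and we prove the version that we need. At the prime $5$ this block lies in an eigenspace of an element of order $3$, and the whole monodromy operator has bounded rank.

In Section 5 we prove the theorems. The Jordan block ties the $\mu$ copies together, and the oddness of $\mu$ excludes induced representations. Elements of small rank then identify the group, in the spirit of [GS, Ha].

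## 2 Motives and nearby cycles

### 2.1 Full motives

We use André's semisimple category of pure motives over ${\bf Q}$ with coefficients in ${\bf Q}$.

**Proposition 2.1.1** [An]. *Let $M$ be a motive of weight $k$ with Betti realization $M_B$. Its motivic Galois group $G_M\subset{\rm GL}(M_B)$ is a reductive, possibly disconnected, group over ${\bf Q}$ with the following properties.*

(i) *The direct summands of $M$ correspond to the $G_M$-stable subspaces of $M_B$.*

(ii) *$G_M$ preserves, up to scalars, a $(-1)^k$-symmetric polarization $M\otimes M\to{\bf Q}(-k)$.*

(iii) *$G_M$ contains the Mumford–Tate group, and $G_M({\bf Q}_2)$ contains the image of ${\rm Gal}(\overline{\bf Q}/{\bf Q})$.*

**Definition 2.1.2** A motive $M$ of weight $k>0$ is *full* if $G_M$ contains ${\rm Sp}(M_B)$ for odd $k$, or ${\rm SO}(M_B)$ for even $k$. Since $G_M$ contains the scalars, it then contains the identity component of the group of similitudes.

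### 2.2 Sheaves on the projective line

By the *reduction* of a $2$-adic representation we mean the semisimplified reduction of a stable lattice.

Let $I$ be an inertia group at an odd prime, and let $I'$ be the kernel of the tame character $t_2:I\to{\bf Z}_2(1)$. The order of $I'$ is prime to $2$. Hence $I'$ acts on a $2$-adic representation $V$ through a finite group of odd order. For a character $\psi$ of $I'$ we write $V(\psi)\subset V\otimes\overline{\bf Q}_2$ for the eigenspace. It is an exact functor of $V$, and its dimension can be read from the reduction.

On the cohomology groups below, an open subgroup of $I$ acts by $\gamma\mapsto\exp(t_2(\gamma)N)$. The *monodromy operator* $N$ is nilpotent and commutes with $I$.

**Lemma 2.2.1** *Let $Y={\bf P}^1\setminus\Sigma$, with $\Sigma$ finite and nonempty, over a field of characteristic $0$. Let ${\cal F}$ be a lisse ${\bf Q}_2$-sheaf of rank $d$ on $Y$ having a lattice that is constant modulo $2$. Then the class $[H^1_c(\overline Y,{\cal F})]-[H^2_c(\overline Y,{\cal F})]$ reduces to $d\,([{\bf F}_2^{\Sigma}]-2[{\bf F}_2])$.*

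*Proof.* The Euler characteristic commutes with reduction, so we may compute it with the constant sheaf ${\bf F}_2^d$. ∎

Now let $R$ be a strictly henselian discrete valuation ring of characteristic $0$ and odd residue characteristic. Let ${\cal Y}\subset{\bf P}^1_R$ be open, with nonempty special fibre ${\cal Y}_s$, and let ${\cal F}$ be a lisse ${\bf Q}_2$-sheaf on ${\cal Y}$. For $x\in{\bf P}^1_s\setminus{\cal Y}_s$, let $\Psi^i_x$ be the stalk at $x$ of the $i$-th sheaf of nearby cycles of the extension of ${\cal F}$ by zero.

**Proposition 2.2.2** [SGA7, XIII, 2.1].

(i) *There is an $I$-equivariant exact sequence*
$$\bigoplus_x\Psi^0_x\to H^1_c({\cal Y}_s,{\cal F})\to H^1_c({\cal Y}_{\bar\eta},{\cal F})\to\bigoplus_x\Psi^1_x\to H^2_c({\cal Y}_s,{\cal F}),$$
*and $I$ acts trivially on the cohomology of ${\cal Y}_s$.*

(ii) *$\Psi^i_x$ depends only on the restriction of $({\cal Y},{\cal F})$ to the strict henselization at $x$. If $x$ is the specialization of a point of ${\bf P}^1_\eta\setminus{\cal Y}_\eta$, then $\Psi^0_x=0$.*

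(iii) *If the complement of ${\cal Y}$ coincides near $x$ with a section, then all $\Psi^i_x$ vanish.*

The vanishing in (ii) holds because the Milnor fibre is connected and contains a point where the sheaf is zero. The tameness required in (iii) is automatic, since the generic point of the section has characteristic $0$.

## 3 A sequence of modular curves

### 3.1 The cusps

Let $b$ be a large integer prime to $15$. Put $n=b+5$ and $r=b+3$. We use the following normalization of Belyi's polynomial [Be]:
$$\varphi(x)=(1+x)^5\Bigl(1-\frac{5x}{b}\Bigr)^{b},\qquad \frac{\varphi'}{\varphi}=\frac{-5nx}{(1+x)(b-5x)} .$$
It has degree $n$ and is étale over $T={\bf P}^1\setminus\{0,1,\infty\}$. We have
$$\varphi(x)-1=x^2P(x),\qquad P(0)=-\frac{5n}{2b},$$
where $P$ is separable of degree $r$. The *cusps* of $Y=\varphi^{-1}(T)$ are the $r$ roots of $P$ and the four rational points $-1,\ b/5,\ 0,\ \infty$.

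**Lemma 3.1.1** *Let $q=5$, or let $q=n$ if $n$ is prime. Then $P=g\,u$ in ${\bf Z}_q[x]$, where $g$ is a monic Eisenstein polynomial of degree $q-2$ and $u\equiv1 \pmod q$.*

*Proof.* In both cases $\varphi\equiv(1+x)^q\equiv 1+x^q \pmod q$, so $P\equiv x^{q-2}$. Moreover $P(0)$ has valuation $1$. Apply Hensel's lemma. ∎

**Proposition 3.1.2** *The splitting field of $P$ is tamely ramified at $5$, and a generator of inertia has cycle type $(3,b)$. For large $b$ the Galois group of $P$ contains the alternating group $A_r$.*

*Proof.* Put $w=1+x$ and $s=1-5x/b$. The equation $\varphi=1$ becomes
$$5w+bs=n,\qquad w^5s^b=1,$$
that is, $s^b(n-bs)^5=5^5$. By the Newton polygon, $b$ of its roots have $5$-adic valuation $5/b$. They are the roots of a totally and tamely ramified factor of degree $b$. Together with 3.1.1 this gives the first statement.

If $P$ is reducible over ${\bf Q}$, it therefore has a root of degree $3$. Let ${\rm ht}$ be the absolute logarithmic height. For this root,
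$$b\,{\rm ht}(s)=5\,{\rm ht}(w)\le5\,{\rm ht}(s)+5\log(n+b).$$
So ${\rm ht}(s)\to0$ as $b\to\infty$. By the theorems of Northcott and Kronecker, $s$ is a root of unity for large $b$, and then so is $w$. Now $5w+bs=5+b$ forces $w=s=1$. This contradicts $P(0)\ne0$. Hence the Galois group is transitive.

As $3\nmid b$, the group contains a $3$-cycle and a $b$-cycle.Consider a system of proper blocks. A block containing one of the three fixed points of the $b$-cycle is stable under this cycle. It contains no moved point, for otherwise it would contain all $b>r/2$ of them. So the blocks have size $1$ or $3$. Since $3\nmid r$, the group is primitive. By Jordan's theorem it contains $A_r$. ∎

### 3.2 The motives $M_{k,b}$

Let $\pi:E\to T$ be the Legendre family $Y_0^2=X_0(X_0-1)(X_0-t)$ over ${\bf Z}[1/2]$. Let ${\cal K}$ be the quadratic Kummer sheaf of the function $1-t$. Define
$${\cal L}={\rm Sym}^{k-1}R^1\pi_*{\bf Q}_2\otimes{\cal K}^{\otimes k},\qquad {\cal F}=\varphi^*{\cal L}.$$
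The sheaf ${\cal L}$ has rank $k$. Its local monodromy at $t=1$ is $(-1)^k$ times a single unipotent Jordan block. Its natural lattice is constant modulo $2$, because the $2$-torsion of $E$ is rational.

For $j:Y\hookrightarrow{\bf P}^1$ put
$$V=H^1({\bf P}^1_{\overline{\bf Q}},j_*{\cal F}).$$

**Proposition 3.2.1** (Scholl [Sc1, Sc2]). *$V$ is the $2$-adic realization of a motive $M_{k,b}$ of weight $k$ which has only the Hodge types $(k,0)$ and $(0,k)$.*

*Proof.* Let $Y'=Y$ if $k$ is even. If $k$ is odd, let $Y'$ be the étale double cover $y^2=1-\varphi$ of $Y$. Let $Z$ be the $(k-1)$-th fibre power of $E\times_TY'$ over $Y'$.

The lowest weight part $W_kH^k(Z)$ is the cokernel of a Gysin map between smooth projective varieties, so it is a motive. The group $\{\pm1\}^{k-1}\rtimes S_{k-1}$ acts on it. Take the eigenspace for the character that is the product on $\{\pm1\}^{k-1}$ and the sign on $S_{k-1}$. For odd $k$, take also the anti-invariant part for $Y'\to Y$. The result has realization $W_kH^1(Y_{\overline{\bf Q}},{\cal F})=V$.

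The curve $Y'$ is finite étale over $T$. It is therefore the quotient of the upper half-plane by a subgroup of finite index in the modular group. The Hodge types are given by the Eichler–Shimura decomposition [Zu, §12]. ∎

Let $S$ be the nontrivial composition factor of the permutation module ${\bf F}_2^r$. It has dimension $r-1$ or $r-2$, and it is absolutely irreducible for $A_r$ [Mo]. The Galois group acts on it through the roots of $P$.

**Proposition 3.2.2** *The reduction of $V$ is the sum of $S^{\oplus\mu}$ and trivial modules, and $\dim V\le\mu r+2k$. The space $H^1_c(Y_{\overline{\bf Q}},{\cal F})$ has dimension $kn$ and maps onto $V$. Its reduction is the sum of $S^{\oplus k}$ and trivial modules.*

*Proof.* The sheaf ${\cal F}$ is geometrically irreducible and nonconstant, so $H^0$ and $H^2_c$ vanish. By 2.2.1 the class of the reduction of $H^1_c$ is $k[{\bf F}_2^r]+2k[{\bf F}_2]$.

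The kernel of the surjection $H^1_c\to V$ is the sum of the stalks of $j_*{\cal F}$ at the cusps. At the roots of $P$ these stalks have dimension $k-\mu$, which is $0$ or $1$. At the four rational cusps they have dimension at most $1$. Every character with values in ${\bf Z}_2^\times$ has trivial reduction. So the class of the reduction of $V$ is $\mu[{\bf F}_2^r]+(2k-e)[{\bf F}_2]$ with $0\le e\le4$. ∎

## 4 The action of inertia

### 4.1 A long Jordan block

Let $q$ and $g$ be as in 3.1.1. Put $m=q-2$, and let $I$ be the inertia group at $q$. The group $I'$ permutes the roots of $g$ through a cyclic group of order $m$, acting simply transitively.

**Theorem 4.1.1** *Let $\psi$ be a nontrivial character of this cyclic group. Then $\dim V(\psi)=\mu$, and $N$ acts on $V(\psi)$ as a single Jordan block.*

*Proof.* The character $\psi$ occurs once in the permutation representation on the roots of $P$. For $q=5$ this uses $3\nmid b$. By 3.2.2, $V(\psi)$ has dimension $\mu$ and is a quotient of the $k$-dimensional space $H^1_c(Y_{\bar\eta},{\cal F})(\psi)$. It suffices to treat the latter space.

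Let $R$ be the strict henselization of ${\bf Z}_q$. Let ${\cal Y}\subset{\bf A}^1_R$ be the locus where $\varphi(\varphi-1)$ is invertible. By 2.2.2(i), our space maps onto $\Psi^1_0({\cal F})(\psi)$. We will show that this last space is a Jordan block of size $k$, which completes the proof.

We first replace ${\cal F}$ by a simpler sheaf. Consider the strict henselization of ${\bf A}^1_R$ at the origin of the special fibre, with the zero section removed. By Abhyankar's lemma [SGA1, XIII, 5.3], its fundamental group is the Kummer group $\prod_{\ell\neq q}{\bf Z}_\ell(1)$. Hence near $t=1$ the sheaf ${\cal L}$ is isomorphic to $(1-t)^*{\cal U}$. Here ${\cal U}$ is the sheaf on ${\bf G}_{m,R}$ on which a generator of the Kummer group acts as $(-1)^k\exp\nu$, where $\nu$ is a nilpotent Jordan block of size $k$.

Put $f=x^2g(x)$ and ${\cal G}=f^*{\cal U}$. The unit $(1-\varphi)/f=-u$ has roots of all orders prime to $q$ in the strict henselization at $x=0$. So ${\cal F}$ and ${\cal G}$ are isomorphic there.

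Let ${\cal X}={\bf A}^1_R\setminus\{f=0\}$. Its special fibre is ${\bf G}_m$, and there are no nearby cycles at infinity by 2.2.2(iii). Since $\psi\ne1$, we obtain
$$\Psi^1_0({\cal F})(\psi)\cong H^1_c({\cal X}_{\bar\eta},{\cal G})(\psi).$$

The operator $\nu$ is an endomorphism of ${\cal G}$. The sheaves $\nu^i{\cal G}/\nu^{i+1}{\cal G}$ for $0\le i<k$ are identified by $\nu$ with one sheaf ${\cal G}_0$ of rank $1$. The $\psi$-part of $H^i_c({\cal X}_{\bar\eta},{\cal G}_0)$ is zero for $i\ne1$, and by 2.2.1 it has dimension $1$ for $i=1$. Consequently $\nu$ acts on $H^1_c({\cal X}_{\bar\eta},{\cal G})(\psi)$ as a Jordan block of size $k$.

It remains to compare $\nu$ with $N$. Adjoin to $R$ an element $\varpi$ with $\varpi^m=q$, and put $x=\varpi y$. Then $f=\varpi^qf_1(y)$, where $f_1\equiv y^2(y^m+c)\pmod\varpi$ with $c\ne0$. The zeros and the pole of $f_1$ are disjoint sections. So by 2.2.2 the inertia group of $R[\varpi]$ acts trivially on the cohomology of $f_1^*{\cal U}$.

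The Kummer character of $f$ is the sum of those of $f_1$ and of $\varpi^q$. Thus ${\cal G}$ is the twist of $f_1^*{\cal U}$ by an action of inertia through automorphisms of this sheaf. On an open subgroup this action is $\gamma\mapsto\exp(c'\,t_2(\gamma)\,\nu)$ with $c'\neq0$. Hence $N=c'\nu$. ∎

### 4.2 The rank of the monodromy operator

**Proposition 4.2.1** *At the prime $5$ the operator $N$ has rank at most $5k$ on $V$.*

*Proof.* Adjoin to the strict henselization of ${\bf Z}_5$ an element $\varpi$ with $\varpi^b=5^5$. Define a coordinate $y$ by $1-5x/b=\varpi y$. Then
$$\varphi=y^b(n-b\varpi y)^5\equiv n^5y^b \pmod\varpi .$$
Let ${\cal Y}$ be the part of the affine $y$-line where $\varphi(\varphi-1)$ is invertible. Its generic fibre is $Y$.

The special fibre is a tame covering of $T_s$ of degree $b$, and ${\cal L}$ is tame. Therefore $\dim H^1_c({\cal Y}_s,{\cal F})\ge kb$.

Every point of ${\bf P}^1_s\setminus{\cal Y}_s$ is the specialization of a cusp. By 2.2.2(i) and (ii), $H^1_c({\cal Y}_s,{\cal F})$ embeds in the kernel of $N$ on $H^1_c(Y_{\bar\eta},{\cal F})$. So $N$ has rank at most $kn-kb=5k$ on this space, and hence on its quotient $V$. ∎

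Let $\Gamma\subset{\rm GL}(V)$ be the image of the Galois group. From now on we extend scalars to $\overline{\bf Q}_2$. Let $\omega$ be a primitive cube root of unity.

**Corollary 4.2.2** *There is an element $\sigma\in\Gamma$ of order $3$ with the following properties, where $N$ is the monodromy operator at $5$.*

(i) *$\sigma$ acts on the roots of $P$ as a $3$-cycle, and $\sigma-1$ has rank $2\mu$.*

(ii) *$N$ commutes with $\sigma$ and has rank at most $5k$.*

(iii) *$N$ acts on $V_\omega=\ker(\sigma-\omega)$ as a single Jordan block of size $\mu$.*

*Proof.* By 3.2.2, $\Gamma$ is an extension of the Galois group of $P$ by a pro-$2$ group. So the image of $I'$ in $\Gamma$ embeds in the Galois group of $P$. By 3.1.2 it contains an element $\sigma$ of order $3$ that acts as a $3$-cycle.

The eigenvalues of $\sigma$ can be read from the reduction. This gives (i), and shows that $V_\omega=V(\psi)$ for a character $\psi$ as in 4.1.1. Now (ii) follows from 4.2.1 and (iii) from 4.1.1. ∎

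## 5 Fullness

### 5.1 Elements of small rank

The following lemma is a weak form of results in [GS]. We include a proof.

**Lemma 5.1.1** *Let a simple Lie algebra $\mathfrak g$ act faithfully and irreducibly on $W$, and suppose that it contains a nonzero element of rank at most $D$. If $\dim W$ is large in terms of $D$, then $\mathfrak g$ is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$.*

*Proof.* The elements of rank at most $D$ form a closed invariant cone. By Borel's fixed point theorem it contains the long root vectors. So the coroot of a long root, being a commutator of two such vectors, has rank at most $2D$.

These coroots span a Cartan subalgebra. Hence $W$ has at most $2D\,{\rm rk}\,\mathfrak g$ nonzero weights, counted with multiplicity. The zero weight space is spanned by the images of the weight spaces of the simple roots. Thus $\dim W\le4D\,{\rm rk}\,\mathfrak g$, and $\mathfrak g$ is classical of large rank.

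Write weights in the usual coordinates as $\lambda=(\lambda_1,\dots,\lambda_m)$. The linear form $\lambda_1-\lambda_2$ is the coroot of a long root, or a difference of two such coroots. So at most $4D$ weights have $\lambda_1\ne\lambda_2$.

Suppose that two coordinates of a weight differ. Then its other coordinates are all equal, since otherwise permuting them would give at least $m-2>4D$ weights with $\lambda_1\ne\lambda_2$. It follows that every weight has $m-1$ equal coordinates. In types $B$, $C$, $D$, changing two signs shows that their common value is $0$.

So, up to duality, the highest weight is $(c,0,\dots,0)$. If $c>1$, then $(c-1,1,0,\dots,0)$ is a weight, which has been excluded. Hence $c=1$. ∎

### 5.2 A criterion

**Theorem 5.2.1** *Let $b$ be large in terms of $k$. Let $V$ be a $2$-adic Galois representation with image $\Gamma$ that has the reduction and the dimension bound in 3.2.2, and operators $\sigma$, $N$ as in 4.2.2. Let $G\subset{\rm GL}(V)$ be a reductive group containing $\Gamma$. Assume that:*

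(a) *$G$ preserves, up to scalars, a nondegenerate $(-1)^k$-symmetric form;*

(b) *$G$ has a cocharacter whose weights on $V$ are $0$ and $k$, and whose multiplier on the form has weight $k$.*

*Then $V$ has a nondegenerate $G^\circ$-isotypic component $W$ of dimension at least $\mu(r-2)$ on which the derived group of $G^\circ$ acts as ${\rm Sp}(W)$ or ${\rm SO}(W)$.*

*Proof.* By (b), on any nondegenerate $G^\circ$-stable subspace the weights $0$ and $k$ have equal multiplicities. Such a subspace has even dimension, and if it is nonzero then $G^\circ$ does not act on it by scalars. Note also that $N$ lies in the derived algebra of ${\rm Lie}\,G$, being a nilpotent element of a reductive algebra.

*Step 1. The element $\sigma$ preserves every $G^\circ$-isotypic component.*

Suppose that $\sigma$ permutes three components $X,\sigma X,\sigma^2X$. The $\omega$-eigenspace of their sum has dimension $\dim X$, and it is an $N$-stable direct summand of $V_\omega$ with an $N$-stable complement. Since $V_\omega$ is a single Jordan block, there is only one such triple, and $\dim X=\mu$.

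The form pairs the isotypic components by an involution that commutes with $\sigma$. This involution preserves the triple, so it fixes one of its members. That member is nondegenerate of odd dimension $\mu$, a contradiction.

*Step 2. There is one large component.*

By Step 1, the closed normal subgroup $\Gamma_0\subset\Gamma$ generated by $\sigma$ preserves all components. It acts on the roots of $P$ as $A_r$.

Being indecomposable under $N$, the space $V_\omega$ lies in a single component $W$. A $3$-cycle has the eigenvalue $\omega$ exactly once on $S$. So the reduction of the $\Gamma_0$-module $W$ contains all $\mu$ copies of $S$, and
$$\dim W\ge\mu(r-2)>\tfrac12\dim V.$$
Therefore $W$ is $G$-stable and nondegenerate.

*Step 3. Elements of small rank lie in one simple factor.*

Let $\mathfrak g=\bigoplus\mathfrak g_i$ be the image in ${\rm End}\,W$ of the derived algebra of ${\rm Lie}\,G$, with $\mathfrak g_i$ simple. Write
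$$W=A\otimes C,\qquad A=\bigotimes A_i,$$
where $A_i$ is an irreducible $\mathfrak g_i$-module and $C$ is the multiplicity space. Call $\mathfrak g_i$ *large* if $\dim W\le10k\dim A_i$. Since $\dim W>100k^2$, at most one factor is large.

Let $Z\in\mathfrak g$ have rank at most $5k$ and a nonzero component in $\mathfrak g_i$. Choose $X\in\mathfrak g_i$ with $[Z,X]\ne0$. This element of $\mathfrak g_i$ has rank at most $10k$, and at least $\dim W/\dim A_i$. So $\mathfrak g_i$ is large. Hence every nonzero element of rank at most $5k$ lies in the large factor.

*Step 4. The algebra $\mathfrak g$ is simple and acts irreducibly on $W$.*

Suppose first that $\sigma$ centralizes $\mathfrak g$. Then $V_\omega=A\otimes C_\omega$, so $\dim A\le\mu$ and no factor is large. By Step 3, $N$ vanishes on $W$. Then $\mu=1$ and $\dim A=1$. So $G^\circ$ acts on $W$ by scalars, which is impossible.

There is therefore an $X\in\mathfrak g$ with $\sigma X\sigma^{-1}-X\ne0$. This element of $\mathfrak g$ has rank at most $4\mu\le 5k$. So there is a large factor, say $\mathfrak g_1$, and it contains this element.

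Write $W=A_1\otimes B$. By Step 3, $N$ acts on $W$ as $N_1\otimes1$. The element $\sigma$ normalizes the unique large factor, so it acts as $\sigma_1\otimes\sigma_B$. If $\sigma_B$ were not scalar, $\sigma-1$ would have rank at least $\dim A_1>2\mu$. So we may take $\sigma_B=1$.

Then $V_\omega=(A_1)_\omega\otimes B$ contains at least $\dim B$ Jordan blocks of $N$. Hence $\dim B=1$.

Now 5.1.1 applies with $D=5k$. The case $\mathfrak{sl}(W)$ is excluded, because $\mathfrak g$ preserves a nondegenerate form on $W$. ∎

### 5.3 The motivic Galois group

**Proof of Theorem A.** Apply 5.2.1 to the motivic Galois group of $M_{k,b}$. Condition (a) is given by the polarization. Condition (b) is given by the Hodge cocharacter, by 3.2.1.

The component $W$ is the only one whose dimension exceeds half of $\dim V$. So it is stable under the whole group and is defined over ${\bf Q}$ in the Betti realization. By 2.1.1(i) it corresponds to a direct summand of $M_{k,b}$. This summand is full and has a Hodge vector (1) with
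$$\mu(r-2)\le2h\le\mu r+2k.$$
Since $r=b+3$, these are the stated inequalities.

Given a large $x$, take the least $b$ prime to $15$ with $\mu(b+1)\ge2x$. Consecutive integers prime to $15$ differ by at most $3$. Hence $x\le h\le x+\frac52\mu+k\le x+4k$. ∎

For even $k$, the Hodge–Riemann relations show that a polarization of a Hodge structure of type (1) is definite. We obtain:

**Corollary 5.3.1** *In every even weight $k\ge2$ there are motives over ${\bf Q}$ whose connected motivic Galois group has derived group a compact form of ${\rm SO}_{2h}$, with $h$ arbitrarily large.*

**Example 5.3.2** For $k=2$ the motive $M_{2,b}$ is the transcendental part of $H^2$ of the elliptic surface
$$Y_0^2=X_0(X_0-1)(X_0-\varphi(x)),$$
which has maximal Picard number. For large $b$ it has a full summand whose complement has rank at most $6$.

### 5.4 The $2$-adic monodromy group

The Galois representation $V$ is not known to be semisimple. We must therefore check that the Jordan block of 4.2.2(iii) survives in its semisimplification $V^{ss}$. For this we use a second prime.

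**Proposition 5.4.1** *If $n$ is a sufficiently large prime, then all $\mu$ copies of $S$ lie in the reduction of a single composition factor of $V$.*

*Proof.* Otherwise there is a subrepresentation $U$ whose reduction contains $j$ copies of $S$, with $0<j<\mu$.

Work at the prime $q=n$. Choose a power $F$ of a geometric Frobenius element that preserves all the spaces $V(\psi)$. By [RZ] and [dJ], its eigenvalues on $V$ are Weil numbers with weights in $[0,2k]$.

The character $\det U$ is Hodge–Tate, so it is a power of the cyclotomic character times a character of finite order. By purity at the good primes, the average weight of $F$ on $U$ is $k$.

Let $\psi$ be one of the $r-1$ nontrivial characters in 4.1.1, and let $w_\psi$ be the average weight on $V(\psi)$. The polarization gives $w_\psi+w_{\psi^{-1}}=2k$.

The subspace $U(\psi)$ has dimension $j$ and is $N$-stable. By 4.1.1 it is the kernel of $N^j$ on $V(\psi)$. As $N$ lowers weights by $2$, the average weight on $U(\psi)$ is $w_\psi-(\mu-j)$.

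So the sum of the weights on $\bigoplus_{\psi\ne1}U(\psi)$ is less than $k$ times its dimension by $(r-1)j(\mu-j)$. This deficit must be made up on the $I'$-invariants of $U$. They have dimension at most
$$\dim V-\mu(r-1)\le3k,$$
and each weight exceeds $k$ by at most $k$. Hence $r-1\le3k^2$, which is false for large $n$. ∎

**Proof of Theorem B.** By 5.4.1 the whole space $V_\omega$ survives in one composition factor. So 4.2.2 holds for $V^{ss}$.

Let $G$ be the Zariski closure of the Galois group in ${\rm GL}(V^{ss})$. It is reductive. Condition (a) holds because the semisimplification of a representation by orthogonal or symplectic similitudes is again of the same kind.

The representation $V^{ss}$ is Hodge–Tate with weights $0$ and $k$ [Fa]. Its Hodge–Tate cocharacter lies in $G$ [Se], which gives (b). Now apply 5.2.1. ∎

## References

[An] Y. André, *Pour une théorie inconditionnelle des motifs*, Publ. Math. IHÉS 83 (1996).

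[Ar] D. Arapura, *Geometric Hodge structures with prescribed Hodge numbers*, in: Recent Advances in Hodge Theory, Cambridge Univ. Press, 2016.

[Be] G. V. Belyi, *On Galois extensions of a maximal cyclotomic field*, Math. USSR Izv. 14 (1980).

[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).

[Fa] G. Faltings, *$p$-adic Hodge theory*, J. Amer. Math. Soc. 1 (1988).

[GS] R. Guralnick, J. Saxl, *Generation of finite almost simple groups by conjugates*, J. Algebra 268 (2003).

[Ha] C. Hall, *An open-image theorem for a general class of abelian varieties*, Bull. London Math. Soc. 43 (2011).

[Mo] B. Mortimer, *The modular permutation representations of the known doubly transitive groups*, Proc. London Math. Soc. 41 (1980).

[RZ] M. Rapoport, Th. Zink, *Über die lokale Zetafunktion von Shimuravarietäten*, Invent. Math. 68 (1982).

[Ro] D. P. Roberts, *Newforms with rational coefficients*, Ramanujan J. 46 (2018).

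[RV] D. P. Roberts, F. Rodriguez Villegas, *Hypergeometric motives*, Notices Amer. Math. Soc. 69 (2022).

[Sc1] A. J. Scholl, *Modular forms and de Rham cohomology; Atkin–Swinnerton-Dyer congruences*, Invent. Math. 79 (1985).

[Sc2] A. J. Scholl, *Motives for modular forms*, Invent. Math. 100 (1990).

[Sc3] A. J. Scholl, *Vanishing cycles and non-classical parabolic cohomology*, Invent. Math. 124 (1996).

[Sc4] A. J. Scholl, *On some $\ell$-adic representations of ${\rm Gal}(\overline{\bf Q}/{\bf Q})$ attached to noncongruence subgroups*, Bull. London Math. Soc. 38 (2006).

[Schr] S. Schreieder, *On the construction problem for Hodge numbers*, Geom. Topol. 19 (2015).

[Se] J.-P. Serre, *Groupes algébriques associés aux modules de Hodge–Tate*, Astérisque 65 (1979).

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224.

[SGA7] P. Deligne, N. Katz, *Groupes de monodromie en géométrie algébrique II*, Lecture Notes in Math. 340.

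[To] B. Totaro, *Hodge structures of type $(n,0,\dots,0,n)$*, Int. Math. Res. Not. (2015).

[Za] Yu. G. Zarhin, *Hyperelliptic Jacobians without complex multiplication*, Math. Res. Lett. 7 (2000).

[Zu] S. Zucker, *Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincaré metric*, Ann. of Math. 109 (1979).
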